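\documentclass[12pt, a4paper]{article}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\DeclareMathOperator{\AC}{AC}

\title{A short proof of percolation for two-dimensional hard disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Join two disks of a random packing of the plane if the gap between them is at most
$\varepsilon$. Magazinov proved that in the hard-disk model of large intensity, with any
boundary conditions, this graph crosses a square annulus of inner radius $L_1$ with
probability at least $1 - C\exp(-cL_1)$. We give a short, self-contained proof. It rests on
one double count: disks that are cut off inside a wide cone can be translated along its axis,
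and this releases many tightly caged disks along its boundary.
\end{abstract}

\section{Introduction}

Does a dense random packing of disks hold together? In the densest packing, the triangular
one, any two disks are linked by a chain of contacts. Its optimality goes back to Thue and
Fejes T\'oth (see~\cite{FT, Ha}). The standard random counterpart is the hard-disk model,
whose density approaches the optimum as the intensity $\lambda$ grows. Its disks never touch,
and Richthammer~\cite{Ri} showed that its Gibbs states are translation-invariant at every
intensity. One can still ask whether the graph of near-contacts, with gaps at most
$\varepsilon$, has an infinite component.

Bowen, Lyons, Radin and Winkler~\cite[Section 7]{BLRW} conjectured that it does at high
density. Aristoff~\cite{Ar} proved this for Gibbs states of large intensity when the disks have
unit radius and $\varepsilon > 1$. He translates the interior of a contour and inserts new
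disks into the space left behind. For small $\varepsilon$ this space is too narrow to hold a
disk.

Magazinov~\cite{Ma} settled the case of arbitrary $\varepsilon > 0$, and his is the only proof
known to us. It uses a defect function with ten properties and an algorithm that repairs a thin
box one disk at a time. The repair succeeds with a small positive probability. Many thin boxes
are then combined into large circuits, and sparse configurations are treated separately.

In this paper we prove the same theorem without the repair algorithm, the thin boxes or the
circuits. Consider the disks in a wide cone that are not connected, within the cone, to its far
end. They can all be translated a little along the axis of the cone, which opens a slit along
its boundary. No new disk fits into the slit. However, almost every disk next to it was tightly
caged, and many of these can now be placed independently in $q$ distinguishable positions. In a
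box of size of order $L$ this gives $q^{\beta L}$ new configurations, while each new
configuration has at most $e^{O(L)}$ preimages. Since $q$ can be as large as we like, the
original situation is improbable. Two opposite cones then exclude long gaps in the packing, and
a Peierls argument finishes the proof.

Several ingredients come from earlier work. The rigid translation of a cut-off group of disks
is Aristoff's idea. From~\cite{Ma} we take the overall plan: fix a large box, let
$\lambda \to \infty$, use Voronoi cells to see that there are only $O(L)$ defects, and end with
a Peierls argument on blocks. We also use the observation, which underlies the elementary moves
of~\cite{Ma}, that a move of definite length can be obstructed only by a disk lying definitely
ahead. The area estimate in Section~\ref{sec:loose} is the classical proof of Thue's theorem
(see~\cite{FT, Ha}) with the error term kept. The new part is the Cone Lemma and its use in
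Section~\ref{sec:crack}. No result of the papers above is assumed.

\section{Main result}

We write $Q_L = (-L, L)^2$, and $B_r(x)$ for the closed disk of radius $r$ about $x$. The
symbols $\# X$, $|A|$ and $\|x\|$ stand for cardinality, Lebesgue measure and Euclidean norm. A
\emph{configuration} is a subset of $\mathbb R^2$ in which all pairwise distances exceed $2$.

\begin{defn}[Poisson hard-disk model]
Let $D \subset \mathbb R^2$ be bounded and open, let $\zeta$ be a configuration and let
$\lambda > 0$. Take a Poisson process of intensity $\lambda$ in $D$, add the points of
$\zeta \setminus D$, and condition on the result being a configuration. This random set is
denoted by $\eta^{[\lambda]}(D, \zeta)$.
\end{defn}

Equivalently, let $A_n \subseteq D^n$ consist of the tuples whose entries are at distance more
than $2$ from each other and from $\zeta \setminus D$. The model has $n$ points in $D$ with
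probability proportional to $\lambda^n |A_n| / n!$, where $|A_0| = 1$. Given $n$, these points
form a uniformly random element of $A_n$.

The definition commutes with isometries of the plane. It also gives the \emph{Markov property}:
if $\eta = \eta^{[\lambda]}(D, \zeta)$ and $D' \subseteq D$ is open, then, given
$\eta \setminus D'$, the law of $\eta$ is that of $\eta^{[\lambda]}(D', \eta \setminus D')$.

\begin{defn}
For a configuration $\xi$, the graph $G_\varepsilon(\xi)$ has vertex set $\xi$ and joins points
at distance at most $2 + \varepsilon$. We write $\xi \in \AC(\varepsilon, L_1, L_2)$ if some
component of $G_\varepsilon(\xi)$ has a vertex in $Q_{L_1}$ and a vertex outside $Q_{L_2}$.
\end{defn}

\begin{thm}[Main Theorem; Magazinov~\cite{Ma}]
For every $\varepsilon > 0$ there are constants $\lambda_0, c, C, L_0 > 0$, which depend only on
$\varepsilon$, such that
$$\Pr\bigl( \eta^{[\lambda]}(Q_{L_2 + L_0}, \zeta) \in \AC(\varepsilon, L_1, L_2) \bigr)
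\geq 1 - C \exp(-cL_1)$$
for all $\lambda > \lambda_0$, all $0 < L_1 < L_2$ and all configurations $\zeta$.
\end{thm}

The event grows with $\varepsilon$, so we fix $\varepsilon \in (0, 1]$ from now on.

\section{Loose points of a configuration}\label{sec:loose}

\subsection{The number of points in a box}

For $L > 6$ put $N(L) = \bigl\lceil |Q_{L - 6}| / (2\sqrt 3) \bigr\rceil$. The next lemma is the
only source of the requirement that $\lambda$ be large.

\begin{lem}\label{lem:dense}
Fix $L > 6$. As $\lambda \to \infty$, the probability that $\eta^{[\lambda]}(Q_L, \zeta)$ has
fewer than $N(L)$ points in $Q_L$ tends to $0$, uniformly in $\zeta$.
\end{lem}

\begin{proof}
The Voronoi cells of the triangular lattice of spacing $2$ have area $2\sqrt 3$ and circumradius
less than $2$. So the lattice has at least $N = N(L)$ points in $Q_{L - 4}$. Dilating them
slightly, we see that the open set of tuples in $(Q_{L - 3})^N$ with pairwise distances greater
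than $2$ is non-empty. Let $V > 0$ be its measure. This set lies in $A_N$ for every $\zeta$.
Hence, for $\lambda \geq 1$, the probability in question is at most
$$\frac{\sum_{n < N} \lambda^n |Q_L|^n / n!}{\lambda^N V / N!}
\leq \frac{N! \, \exp(|Q_L|)}{V \lambda}. \qedhere$$
\end{proof}

\subsection{The number of loose points}

\begin{defn}
Let $e$ be a unit vector and let $t \in (0, 1]$. A point $y$ \emph{$t$-blocks} a point $x$
\emph{in direction $e$} if
$$\|y - x\|^2 \leq 4 + t \quad \text{and} \quad \langle y - x, e \rangle \geq 1.$$
A point of a configuration $\xi$ is \emph{$t$-loose in direction $e$} if no point of $\xi$
$t$-blocks it in that direction.
\end{defn}

If $y$ $t$-blocks $x$ in direction $e$, then moving $x$ in this direction causes an overlap:
\begin{equation}\label{eq:block}
\|y - (x + se)\|^2 \leq 4 + t - 2s + s^2 \leq 4 \qquad \text{for } t \leq s \leq 1.
\end{equation}

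\begin{lem}\label{lem:loose}
For each $t \in (0, 1]$ there is a constant $K(t)$ with the following property. If $L > 6$ and a
configuration $\xi \subset Q_L$ has at least $N(L)$ points, then, for every $e$, at most $K(t)L$
of its points are $t$-loose in direction $e$.
\end{lem}

\begin{proof}
Put $R = 2/\sqrt 3$. For $x \in \xi$, let $W_x$ be the set of points of $B_R(x)$ that are closer
to $x$ than to any other point of $\xi$. The sets $W_x$ are disjoint and lie in $Q_{L + 2}$.

To obtain $W_x$, we remove from $B_R(x)$ one cap for each other point $y \in \xi \cap B_{2R}(x)$.
This cap is seen from $x$ at an angle $2\alpha_y$, where $\cos \alpha_y = \|y - x\| / (2R)$, so
$\alpha_y < \pi/6$. The caps are disjoint. Indeed, a point common to two caps would be within
distance $R$ of three points of $\xi$. It would see two of them at an angle of at most $2\pi/3$,
and these two would be at distance at most $R\sqrt 3 = 2$.

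Thus $W_x$ splits into triangles with apex $x$, one for each cap, and sectors of $B_R(x)$. The
area per unit angle at $x$ is $f(\alpha_y)$ in a triangle and $f(0)$ in a sector, where
$$f(\alpha) = \frac{R^2}{2} \cdot \frac{\sin 2\alpha}{2\alpha}, \qquad f(0) = \frac{R^2}{2}.$$
The function $f$ strictly decreases on $[0, \pi/6]$. Therefore
$|W_x| \geq 2\pi f(\pi/6) = 2\sqrt 3$.

Now let $x$ be $t$-loose in direction $e$. Suppose that the triangle of $y$ contains a direction
within $\pi/6$ of $e$. Then $y - x$ makes an angle less than $\pi/3$ with $e$, so
$\langle y - x, e \rangle > 1$. Since $y$ does not $t$-block $x$, we get $\|y - x\|^2 > 4 + t$,
that is,
$$\alpha_y < \alpha(t) := \arccos \frac{\sqrt{4 + t}}{2R} < \frac{\pi}{6}.$$
It follows that $|W_x| \geq 2\sqrt 3 + \gamma$, where
$\gamma = \frac{\pi}{3}\bigl( f(\alpha(t)) - f(\pi/6) \bigr) > 0$. If there are $k$ such points
$x$, summing the areas gives
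$$\gamma k \leq |Q_{L + 2}| - 2\sqrt 3 \, N(L) \leq |Q_{L + 2}| - |Q_{L - 6}| \leq 64 L.$$
So we may take $K(t) = 64/\gamma$.
\end{proof}

\section{The Cone Lemma}

\subsection{Statement of the Cone Lemma}

We use the constants
$$\delta = \frac{\varepsilon}{4}, \qquad \kappa = \frac{\delta}{12}, \qquad
M = \frac{3}{\kappa} \geq 144.$$
Points of the plane have coordinates $(u, v)$, and $e = (0, 1)$ from now on. For $L \geq 1$
define
$$\varphi(u, v) = v + L - \kappa|u|, \qquad \mathcal C = \{ \varphi \geq 0 \}, \qquad
T = \mathcal C \cap \{ v \leq 2ML \}.$$
Thus $\mathcal C$ is a convex cone with apex $(0, -L)$ that opens upwards, and $T$ is a flat
triangle. On $T$ we have $|u| \leq M(2M + 1)L/3$, so $T \subset Q_{M^2 L - 4}$.

\begin{defn}
A point $x \in \xi \cap \mathcal C$ is \emph{trapped} if its component in
$G_\varepsilon(\xi \cap \mathcal C)$ is contained in $T$.
\end{defn}

\begin{lem}[Cone Lemma]
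Let $L$ be large enough, depending only on $\varepsilon$, and let $D = Q_{M^2 L}$. Then for all
$\lambda$ and $\zeta$ the model $\eta = \eta^{[\lambda]}(D, \zeta)$ satisfies
$$\Pr\bigl( \#(\eta \cap D) \geq N(M^2 L) \text{ and at least $L^2/10$ points are trapped}
\bigr) \leq 2^{-L}.$$
\end{lem}

\subsection{Proof of the Cone Lemma}

Fix $n \geq N(M^2 L)$, and let $E \subseteq A_n$ be the set of tuples
$\mathbf x = (x_1, \ldots, x_n)$ with at least $L^2/10$ trapped points. It suffices to prove that
$|E| \leq 2^{-L} |A_n|$. Looseness will always refer to the $n$ points of a tuple, so
Lemma~\ref{lem:loose} applies to every element of $A_n$.

Put $\beta = \delta/(400M)$. Choose a positive integer $q$, and then $t$ and $L$, so that
\begin{equation}\label{eq:q}
q^\beta \geq 2 \cdot 3^{K(\delta) M^2}, \qquad t = \delta/q, \qquad
L \geq \max\bigl(1, \, 20 K(t) M^2 \bigr).
\end{equation}
Note that $q$ and $t$ depend only on $\varepsilon$.

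Given $\mathbf x \in E$, choose a number $a \in \{0, \delta/4, 2\delta/4, \ldots\}$ and a set $X$
of indices such that
\begin{itemize}
\item[(i)] for $i \in X$, the point $x_i$ is trapped, lies in the strip
$\{ a \leq \varphi < a + \delta/4 \}$, and is not $t$-loose in direction $-e$;
\item[(ii)] the $u$-coordinates of the points $x_i$, $i \in X$, differ pairwise by more than $2$.
\end{itemize}
Then choose $\mathbf d = (d_1, \ldots, d_n)$ with
$$\begin{cases}
d_i \in \{ \delta + t, \, \delta + 2t, \, \ldots, \, 2\delta \} & \text{if } i \in X, \\
d_i = 3\delta & \text{if $i \notin X$, $x_i$ is trapped and $\varphi(x_i) \geq a$}, \\
d_i = 0 & \text{otherwise.}
\end{cases}$$
Any vector $\mathbf d$ obtained in this way is called a \emph{shift} of $\mathbf x$. Its
\emph{image} is $\mathbf y = \mathbf x + \mathbf d e$, that is, $y_i = x_i + d_i e$. The
\emph{type} of an index $i$ records which of the three cases applies. If $i$ and $j$ have
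different types, then $\delta \leq |d_i - d_j| \leq 3\delta < 1$.

The cone was made wide in order to have the following property:
\begin{equation}\label{eq:ahead}
d_i > 0, \quad \|x_j - x_i\| \leq 2 + \varepsilon, \quad
\langle x_j - x_i, e \rangle \geq \delta/2 \quad \Longrightarrow \quad d_j = 3\delta.
\end{equation}
Indeed, these assumptions give
$\varphi(x_j) \geq \varphi(x_i) + \delta/2 - 3\kappa \geq a + \delta/4$. So $x_j$ lies in
$\mathcal C$ and above the strip. It is adjacent to the trapped point $x_i$, and hence is trapped
too.

\medskip
\noindent{\bf Step 1.} Every $\mathbf x \in E$ has at least $q^{\beta L}$ shifts.

By Lemma~\ref{lem:loose} and~\eqref{eq:q}, at least $L^2/20$ trapped points are not $t$-loose in
direction $-e$. Since $0 \leq \varphi \leq (2M + 1)L$ on $T$, at most $10ML/\delta$ strips meet
$T$. One strip therefore contains at least $2\beta L$ of these points.

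Any two points of $\mathbf x$ in this strip have $u$-coordinates differing by more than $1$.
Otherwise their $v$-coordinates would differ by at most $\kappa + \delta/4 < 1$, and their
distance would be less than $2$. Taking every second one of our points from left to right, we
obtain a set $X$ that satisfies (i) and (ii) and has $\# X \geq \beta L$. Each index of $X$ has
$q$ choices of $d_i$.

\medskip
\noindent{\bf Step 2.} The image $\mathbf y$ of a shift belongs to $A_n$.

The points that move start in $T$, so they end in $Q_{M^2 L - 3}$ and cannot conflict with
$\zeta \setminus D$. Suppose that $\|y_j - y_i\| \leq 2$ for some $i \neq j$ with
$s = d_i - d_j \geq 0$. Then $s \neq 0$, because $\mathbf x \in A_n$. By (ii), $i$ and $j$ are not
both in $X$. So their types differ, and $\delta \leq s \leq 3\delta$. The vector $w = x_j - x_i$
satisfies $\|w - se\| \leq 2 < \|w\|$, whence
$$\langle w, e \rangle > s/2 \geq \delta/2 \quad \text{and} \quad
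\|w\| \leq 2 + 3\delta \leq 2 + \varepsilon.$$
Now~\eqref{eq:ahead} gives $d_j = 3\delta \geq d_i$, a contradiction.

\medskip
\noindent{\bf Step 3.} Every $\mathbf y \in A_n$ is the image of at most $3^{K(\delta) M^2 L}$
pairs $(\mathbf x, \mathbf d)$.

We first count the possible assignments of types. We claim that if $y_j$ $\delta$-blocks $y_i$ in
direction $e$, then $i$ and $j$ have the same type. Write $s = d_j - d_i$, so that
$x_j - x_i = y_j - y_i - se$. If $s \geq \delta$, then $\|x_j - x_i\| \leq 2$
by~\eqref{eq:block}, which is impossible. If $s \leq -\delta$, then
$$d_i > 0, \qquad \|x_j - x_i\| \leq \sqrt{4 + \delta} + 3\delta \leq 2 + \varepsilon, \qquad
\langle x_j - x_i, e \rangle \geq 1.$$
So $d_j = 3\delta$ by~\eqref{eq:ahead}, which contradicts $s < 0$. Hence $|s| < \delta$, and the
claim follows.

Start from any point of $\mathbf y$ and pass repeatedly to a point that $\delta$-blocks it in
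direction $e$. The height increases at each step, so we arrive at a $\delta$-loose point. By the
claim, all types are determined by the types at the points of $\mathbf y$ that are $\delta$-loose
in direction $e$. By Lemma~\ref{lem:loose}, this leaves at most $3^{K(\delta) M^2 L}$
assignments.

It remains to check that $\mathbf y$ and the types determine $\mathbf d$, and thus $\mathbf x$.
Suppose that $(\mathbf x, \mathbf d)$ and $(\mathbf x', \mathbf d')$ have the same image and the
same types, and that $d_i < d'_i$ for some $i$. Then $i \in X$ and
$t \leq d'_i - d_i \leq \delta$. By (i), some $x_j$ $t$-blocks $x_i$ in direction $-e$. We have
$\varphi(x_j) \leq \varphi(x_i) - 1 + 3\kappa < a$, so $d_j = 0$. Since the types agree,
$d'_j = 0$ and $x'_j = x_j$. But $x'_i = x_i - (d'_i - d_i)e$, so~\eqref{eq:block}, applied in
direction $-e$, gives $\|x'_j - x'_i\| \leq 2$. This contradicts $\mathbf x' \in A_n$.

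\medskip
\noindent{\bf Step 4.} Double counting.

Only finitely many vectors $\mathbf d$ can occur as shifts. For each of them, let
$E_{\mathbf d}$ be the Borel set of those $\mathbf x \in E$ for which $\mathbf d$ is a shift.
Translations preserve Lebesgue measure, so Steps 1--3 yield
$$q^{\beta L} |E| \leq \sum_{\mathbf d} |E_{\mathbf d}|
= \sum_{\mathbf d} |E_{\mathbf d} + \mathbf d e| \leq 3^{K(\delta) M^2 L} |A_n|.$$
By~\eqref{eq:q}, $|E| \leq 2^{-L} |A_n|$. \qed

\section{The Crack Lemma}\label{sec:crack}

\begin{defn}
A \emph{crack} of a configuration $\xi$ is a continuous path that avoids all the disks
$B_{1 + \varepsilon/2}(x)$, $x \in \xi$. Given $L$, a point $z \in \mathbb R^2$ is \emph{bad} if
some crack joins $B_L(z)$ to the circle $\partial B_{2ML}(z)$.
\end{defn}

Two of the disks $B_{1 + \varepsilon/2}(x)$ meet exactly when their centers are adjacent in
$G_\varepsilon(\xi)$, and then they cover the segment between the centers. So a crack meets no
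edge of $G_\varepsilon(\xi)$, the edges being drawn as segments. For $L \geq 1$, whether $z$ is
bad depends only on the points of $\xi$ in $z + Q_{2M^2 L}$.

\begin{lem}[Crack Lemma]
For every $p > 0$ there are $L \geq 1$ and $\lambda_0$ such that, for all $\lambda > \lambda_0$
and all $\zeta$, the origin is bad for $\eta^{[\lambda]}(Q_{2M^2 L}, \zeta)$ with probability at
most $p$.
\end{lem}

\begin{proof}
Let $L$ be large. Below, $o(1)$ refers to $\lambda \to \infty$ with $L$ fixed, and is uniform in
the boundary conditions.

\medskip
\noindent{\bf Step 1.} Horizontal cracks are unlikely.

Let $H$ be the event that some crack contained in $\{ |v| \leq 2ML \}$ joins $B_L((-ML, 0))$ to
$B_L((ML, 0))$. We show that the model $\eta = \eta^{[\lambda]}(Q_{M^2 L}, \zeta)$ satisfies
\begin{equation}\label{eq:H}
\Pr(H) \leq 2 \cdot 2^{-L} + o(1).
\end{equation}

Extend such a crack by a horizontal ray going left from its left end and another going right from
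its right end. On these rays $|v| \leq L$ and $\kappa|u| \geq \kappa(M - 1)L > 2L$, so they avoid
$\mathcal C \cup (-\mathcal C)$. The extended path runs along the whole band
$\{ |v| \leq 2ML \}$, and hence meets every path from above the band to below it.

The square $Q_{L/2}$ lies in $\mathcal C \cap (-\mathcal C)$. Suppose that a point
$x \in \eta \cap Q_{L/2}$ is trapped neither in $\mathcal C$ nor, in the symmetric sense, in
$-\mathcal C$. Since both cones are convex, edges of $G_\varepsilon(\eta)$ then form a path
through $x$ that stays in $\mathcal C \cup (-\mathcal C)$ and leads from above the band to below
it. This path meets neither the crack nor the rays, which is impossible. So on $H$ every point of
$\eta \cap Q_{L/2}$ is trapped in one of the two cones.

By Lemma~\ref{lem:dense} and the Markov property, with probability $1 - o(1)$ there are at least
$N(M^2 L)$ points in $Q_{M^2 L}$ and at least $N(L/2)$ points in $Q_{L/2}$. For large $L$ we have
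$N(L/2) \geq (L - 12)^2/(2\sqrt 3) \geq L^2/5$. If $H$ occurs as well, one of the two cones has
at least $L^2/10$ trapped points. The Cone Lemma, applied to $\eta$ and to $-\eta$, now
gives~\eqref{eq:H}.

\medskip
\noindent{\bf Step 2.} A union bound over directions.

Choose at most $13M$ points on $\partial B_{2ML}(0)$ so that every point of this circle is within
distance $L$ of one of them. If the origin is bad, stop the crack when it first reaches the
circle. It then joins $B_L(0)$ to $B_L(b)$ inside $B_{2ML}(0)$, for one of the chosen points $b$.
Thus the image of $H$ occurs under the rigid motion that sends $(-ML, 0)$ to $0$ and $(ML, 0)$ to
$b$. This motion maps $Q_{M^2 L}$ into $Q_{2M^2 L}$, because $\sqrt 2 M^2 + M < 2M^2$. By the
Markov property and~\eqref{eq:H}, the origin is bad with probability at most
$26M \cdot 2^{-L} + o(1)$. Choose first $L$ and then $\lambda_0$ to make this at most $p$.
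\end{proof}

\section{Proof of the Main Theorem}

Put $m = (8M^2 + 1)^2$, and take $L$ and $\lambda_0$ from the Crack Lemma with $p = 16^{-m}$. We
prove the theorem with
$$L_0 = 3M^2 L, \qquad c = \frac{\ln 2}{L}, \qquad C = 2^{2M + 4}.$$
If $L_1 < 2ML + 2$, then $C\exp(-cL_1) > 1$ and there is nothing to prove. So let
$L_1 \geq 2ML + 2$, $\lambda > \lambda_0$ and $\eta = \eta^{[\lambda]}(Q_{L_2 + L_0}, \zeta)$.

A \emph{site} is a point $z \in L\mathbb Z^2$ whose \emph{box} $z + Q_{2M^2 L}$ lies in
$Q_{L_2 + L_0}$. Its \emph{cell} is $z + [-L/2, L/2]^2$. The cells of the sites cover
$Q_{L_2 + 2}$. Two sites are \emph{neighbors} if their cells meet, so a site has at most $8$
neighbors.

\medskip
\noindent{\bf Step 1.} Any $k$ given sites are all bad with probability at most $16^{-k}$.

A box meets at most $m$ boxes, itself included. So at least $k/m$ of the given sites have
pairwise disjoint boxes. By the Markov property and the Crack Lemma, each of these is bad with
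conditional probability at most $p$, given the configuration outside its box. That configuration
determines which of the others are bad. The required probability is therefore at most
$p^{k/m} = 16^{-k}$.

\medskip
\noindent{\bf Step 2.} If the annulus is not crossed, there is a long path of bad sites.

Suppose that $\eta \notin \AC(\varepsilon, L_1, L_2)$. Let $U$ be the union of the closed square
$\overline{Q}_{L_1 - 2}$ and the disks $B_{1 + \varepsilon/2}(x)$, $x \in \eta$. Let $Z$ be the
component of $U$ that contains the square. A disk that meets the square has its center in
$Q_{L_1}$, so all the disks of $Z$ have their centers in $Q_{L_2}$. Hence $Z$ is a compact
connected subset of $Q_{L_2 + 2}$, at positive distance from $U \setminus Z$.

Take a sufficiently fine square grid, and let $\Gamma$ be the outer boundary of the union of the
closed grid squares that meet $Z$. Then $\Gamma$ is a closed curve in $Q_{L_2 + 2}$ that surrounds
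$Z$ and avoids $U$. In particular, it is a crack. It meets the horizontal axis on both sides of
$\overline{Q}_{L_1 - 2}$, so its diameter exceeds $4ML$. Consequently, every site whose cell
meets $\Gamma$ is bad.

These sites form a connected set for the neighbor relation. This set contains a site $(kL, 0)$
with $k \geq L_1/L - 3$, and also a site with $u \leq 0$. So it contains a self-avoiding path of
$k$ sites that starts at $(kL, 0)$.

\medskip
\noindent{\bf Step 3.} Summation over paths.

For each $k$ there are at most $8^k$ such paths. By Steps 1 and 2,
$$\Pr\bigl( \eta \notin \AC(\varepsilon, L_1, L_2) \bigr)
\leq \sum_{k \geq L_1/L - 3} 8^k \cdot 16^{-k} \leq 2^{4 - L_1/L} \leq C\exp(-cL_1).$$
This proves the Main Theorem. \qed

\section{A corollary for Gibbs distributions}

A random configuration $\eta$ has a \emph{Gibbs distribution} with intensity $\lambda$ if, for
every $L$, its conditional law given $\eta \setminus Q_L$ is that of
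$\eta^{[\lambda]}(Q_L, \eta \setminus Q_L)$. As in~\cite[Section 7]{Ma}, the Main Theorem carries
over to such distributions.

\begin{cor}
Let $\lambda > \lambda_0$, and let $\eta$ have a Gibbs distribution with intensity $\lambda$. With
probability at least $1 - C\exp(-cL_1)$, an infinite component of $G_\varepsilon(\eta)$ has a
vertex in $Q_{L_1}$. In particular, $G_\varepsilon(\eta)$ almost surely has an infinite component.
\end{cor}

\begin{proof}
Conditioning on $\eta \setminus Q_{L_2 + L_0}$ shows that $\AC(\varepsilon, L_1, L_2)$ has
probability at least $1 - C\exp(-cL_1)$ for every $L_2 > L_1$. These events decrease in $L_2$, so
the same bound holds for their intersection. On the intersection, one of the finitely many points
of $\eta \cap Q_{L_1}$ lies in an infinite component. Letting $L_1 \to \infty$ gives the last
assertion.
\end{proof}

\end{document}
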